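\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\tX}{\widetilde{X}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eca}{{\rm ECa}}
\newcommand{\pic}{{\rm Pic}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}

\title[Natural line bundles on generic surface singularities]
{Natural line bundles on generic surface singularities.\\
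A short proof of the Nagy--N\'emethi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a complex normal surface singularity with rational homology sphere link
and generic analytic structure. Nagy and N\'emethi proved that its natural line
bundles have, under a negativity condition, the same cohomology as generic line
bundles. They deduced topological formulae for the geometric genus, the Hilbert
and Poincar\'e series, the analytic semigroup and the maximal ideal cycle.

We give a short proof of these results. They all follow from one vanishing
theorem, which we obtain by rescaling the normal coordinate over an annulus in
each exceptional curve and differentiating a section. No induction, blow up or
duality is needed. We also correct the formula for the cohomological cycle in the
case when the support of this cycle is disconnected.
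\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The subject of this note is the theorem of Nagy and N\'emethi \cite{NNII}, which
computes the discrete invariants of a generic normal surface singularity from its
resolution graph. Our aim is to prove it by an elementary deformation argument.

Let $\tX\to X$ be a good resolution of a complex normal surface singularity
$(X,o)$, with exceptional curve $E=\sum_{v\in\cV}E_v$ and dual graph $\Gamma$.
Throughout, $\Gamma$ is a tree and all $E_v$ are rational. Let $L$ be the lattice
of integral cycles, $L'\subset L\otimes\Q$ its dual, and $\cS'\subset L'$ the
Lipman cone. Each $l'=\sum_vl'_vE_v\in L'$ determines a natural line bundle
$\cO_{\tX}(l')$, whose restriction to a cycle $Z>0$ is written $\cO_Z(l')$.
With $Z_K$ the anticanonical cycle, we set
\[
\chi(l'):=-(l',l'-Z_K)/2,\qquad m(l'):=\min_{l\in L_{\geq0}}\chi(l'+l).
\]
We put $\epsilon=0$ if $(X,o)$ is rational and $\epsilon=1$ otherwise. The word
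`generic' has the meaning of \cite{NNII}, see \ref{ss:generic}. The other
definitions are recalled in sections \ref{s:prel} and \ref{s:appl}.

\medskip
\noindent{\bf Theorem A.} {\em Let $\tX$ be generic.

\noindent(a) If $Z\in L_{>0}$ has connected support, then
\[
h^1(\cO_Z)=1-\min_{0<l\leq Z,\ l\in L}\chi(l).
\]
For arbitrary $Z$ one adds these numbers over the connected components.

\noindent(b) If $Z\in L_{>0}$ and $l'_v<0$ for all $E_v\subset|Z|$, then
\[
h^1(\cO_Z(l'))=\chi(-l')-\min_{0\leq l\leq Z,\ l\in L}\chi(-l'+l).
\]

\noindent(c) The geometric genus is
$p_g=1-\min_{l\in L_{>0}}\chi(l)=\epsilon-\min_{l\in L}\chi(l)$.

\noindent(d) For every $l'\in L'$,
\[
h^1(\cO_{\tX}(l'))=\chi(-l')-m(-l')+
\begin{cases}\epsilon&\mbox{if $l'\in L_{\geq0}$},\\ 0&\mbox{otherwise}.\end{cases}
\]

\noindent(e) Let $H(\bt)=\sum_{l'}\fh(l')\bt^{l'}$ be the equivariant Hilbert
series, and let $r_h$ be the representative of $h\in L'/L$ with coefficients in
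$[0,1)$. Then $\fh(r_h)=0$, and for $l_0\in L_{>0}$
\[
\fh(r_h+l_0)=m(r_h+l_0)-m(r_h)+
\begin{cases}\epsilon&\mbox{if $h=0$},\\ 0&\mbox{otherwise}.\end{cases}
\]

\noindent(f) The Poincar\'e series
$-H(\bt)\prod_v(1-t_v^{-1})=\sum_{l'}\fp(l')\bt^{l'}$ is supported on $\cS'$.
One has $\fp(0)=1$ and, with $E_I:=\sum_{v\in I}E_v$,
\[
\fp(l')=\sum_{I\subset\cV}(-1)^{|I|+1}\,m(l'+E_I)\qquad(l'>0).
\]

\noindent(g) The analytic semigroup
$\cS'_{an}:=\{l':\cO_{\tX}(-l')\mbox{ has no fixed components}\}$ equals
\[
\{l'\,:\,\chi(l')<\chi(l'+l)\mbox{ for all }l\in L_{>0}\}\cup\{0\}.
\]

\noindent(h) Let $(X,o)$ be non--rational and
$\cM:=\{Z\in L_{>0}:\chi(Z)=\min_L\chi\}$. The largest element of $\cM$ is the
maximal ideal cycle. The smallest element of $\cM$ is the smallest cycle with
connected support which is $\geq$ the cohomological cycle $Z_{coh}$. Thus it
equals $Z_{coh}$ exactly when $|Z_{coh}|$ is connected.}
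\medskip

This is Theorem A of \cite{NNII} (we refer to the arXiv version), with the sign
in the definition of $\cS'_{an}$ chosen so that $\cS'_{an}\subset\cS'$, and with
two provisos about connectedness. The one in (a) is present in
\cite[\S6.1]{NNII}, though not in the introduction of that paper. The one in (h)
is a correction: in \cite{NNII} it is asserted that $\min\cM=Z_{coh}$ always.
Example \ref{ex} shows that both statements are false without the provisos.

\subsection{The Abel map}
The main technical result of \cite{NNII} compares $\cO_Z(l')$ with a generic
element $\cL_{gen}$ of $\pic^{l'}(Z)$. It involves the Abel map
$c^{l'}:\eca^{l'}(Z)\to\pic^{l'}(Z)$, cf. \ref{ss:abel}. For $Z=\sum_vz_vE_v$ we
call the pair $(Z,l')$ {\it admissible} if
\[
l'_v\notin\{0,1,\ldots,z_v-1\}\quad\mbox{for all }E_v\subset|Z|.
\]
This covers the hypothesis of \cite[Th. 5.1.1]{NNII}, which asks that $l'_v<0$
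for all $E_v\subset|Z|$.

\medskip
\noindent{\bf Theorem B.} {\em Let $\tX$ be generic, $Z\in L_{>0}$, and let
$(Z,l')$ be admissible.

\noindent(I) These three conditions are equivalent:

(a) $\cO_Z(l')$ lies in the image of $c^{l'}$;

(b) $c^{l'}$ is dominant, that is, $\cL_{gen}$ lies in its image;

(c) the fiber of $c^{l'}$ over $\cO_Z(l')$ is nonempty, and the tangent map
$T_Dc^{l'}$ is onto at each point $D$ of this fiber.

\noindent(II) $h^i(\cO_Z(l'))=h^i(Z,\cL_{gen})$ for $i=0,1$.}

\subsection{The vanishing theorem}
We derive both theorems from the following statement.

\medskip
\noindent{\bf Theorem C.} {\em Let $\tX$ be generic, and let $Z$ be either a
cycle $>0$ or $\tX$ itself (in which case $|Z|:=E$). Assume that $l'_v\neq0$ for
all $E_v\subset|Z|$. If $\cO_Z(l')$ has no fixed components, then
$H^1(\cO_Z(l'))=0$.}
\medskip

The idea is this. A section $s$ of $\cO_Z(l')$ is a multivalued function. If it
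has no fixed components, then near a general point of $E_v=\{x=0\}$ it is a unit
times $x^{-l'_v}$. As $l'_v\neq0$, the derivative $x\partial_xs$ generates the
bundle there. Hence every class of $H^1(\cO_Z(l'))$ is given by a cocycle
$f\cdot x\partial_xs$ on a union of small annuli. Cut $\tX$ along these annuli
and glue it back by $x\mapsto x\exp(tf)$. By genericity $s$ extends along this
deformation, and the $t$--derivative of the extension exhibits the cocycle as a
coboundary.

\subsection{Discussion regarding earlier work}
The inequality $p_g\geq1-\min_{L_{>0}}\chi$ goes back to Wagreich \cite{Wa70}, and
Laufer \cite{La77} showed that generic elliptic singularities have $p_g=1$. The
general case is due to Nagy and N\'emethi. Their proof of Theorem B
\cite[\S\S4--5]{NNII} is a double induction. A functional which kills the image
of $T_Dc^{l'}$ is represented by a 2--form through Laufer duality. The resolution
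is blown up until this form has a simple pole. The functional is then transferred
to a smaller singularity, using the description in \cite{NNI} of the stable
images of Abel maps. Finally, the center of the last blow up is moved, and an
integral yields a contradiction.

Nagy \cite{Na19,Na20} extended the theory to relatively generic structures, again
by means of Abel maps. In particular, the statement of Theorem C for cycles, with
the hypothesis $l'_v\neq0$, is contained in his results, see \cite[\S4]{Na20}.
What we contribute is its direct proof, which we have not found in the literature.

From \cite{NNII} we keep the idea of testing genericity on a 1--parameter family
and extending a section along it. Our family is different, and it acts directly
on the group which has to vanish. This makes all the steps listed above
unnecessary. The removal of fixed components in \ref{ss:formula} is the mechanism
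behind the formula for generic line bundles \cite[Th. 5.3.1]{NNI}, and section
\ref{s:appl} is in essence a shortened form of \cite[\S6]{NNII}. We give these
arguments in full, and we use nothing from \cite{NNII} beyond definitions.

The remaining ideas are classical. That the obstruction to extending a section is
its derivative along the deformation cocycle was used by Arbarello and Cornalba
\cite{AC81} for Petri's conjecture; see also \cite{W10}. The operator
$x\partial_x$ above comes from the standard logarithmic connection on
$\cO_{\tX}(l')$, whose residues are $-l'_v$, cf. \cite[\S2]{EV92}. Nonvanishing of
such residues was recently used for a different purpose, on rational
singularities, by Beke, Park, Shin and Stipsicz \cite[\S2]{BPSS}.

\section{Preliminaries and notations}\label{s:prel}

\subsection{The resolution and its natural line bundles}\label{ss:not}
We take $X$ to be a small contractible Stein representative. Cycles are ordered
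coefficientwise, and $|Z|$ denotes the support of $Z$. The cycle $Z_K$ is
determined by $\chi(E_v)=1$ for all $v$, and
$\chi(l'_1+l'_2)=\chi(l'_1)+\chi(l'_2)-(l'_1,l'_2)$. The Lipman cone is
$\cS'=\{l'\in L':(l',E_v)\leq0\mbox{ for all }v\}$. All the coefficients of a
nonzero element of $\cS'$ are strictly positive.

The group $\pic(\tX)$ is an extension of $L'$ by
$H^1(\cO_{\tX})\simeq\C^{p_g}$. Hence for each $l'\in L'$ there is a unique line
bundle $\cL$ such that, for some $n>0$, $\cL^{\otimes n}$ has a meromorphic
section with divisor $nl'$. This is the {\it natural line bundle}
$\cO_{\tX}(l')$ \cite{O04,N07}.

We use three standard facts of complex analytic geometry.
\begin{itemize}
\item[(F1)] A complex curve (possibly non--reduced) without compact irreducible
components is Stein.
\item[(F2)] Coherent sheaves on $\tX$ have $H^2=0$. Those whose support contains
no $E_v$ also have $H^1=0$, the support being finite over $X$. Hence a morphism
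of coherent sheaves which is onto at a general point of every $E_v$ is onto on
$H^1$.
\item[(F3)] (Grauert; see \cite[Ch. III, \S4]{BS76}.) Consider a proper flat
family of complex spaces $Z_t$ over a disc, and a line bundle on the total space
with restrictions $\cL_t$. The numbers $h^i(Z_t,\cL_t)$ are upper semicontinuous.
If $h^0(Z_t,\cL_t)$ is constant, then every section of $\cL_0$ extends to the
total space over a smaller disc.
\end{itemize}

\subsection{Fixed components}\label{ss:fixed}
Let $Z$ be an effective cycle or $\tX$. In the second case we agree that
$l\leq Z$ and $Z-l=Z$ for every cycle $l$. Let $\cL$ be a line bundle on $Z$ with
degree $(l',E_v)$ on each $E_v\subset|Z|$. We say that $\cL$ has {\it no fixed
components} if it has a section which does not vanish identically on any
$E_v\subset|Z|$. A complex vector space is not a finite union of proper
subspaces, so this is equivalent to
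$H^0(Z-E_v,\cL(-E_v))\neq H^0(Z,\cL)$ for all $E_v\subset|Z|$.

For $l\in L$ with $0\leq l\leq Z$, the sequence
$0\to\cL(-l)|_{Z-l}\to\cL\to\cL|_l\to0$ and the Riemann--Roch formula
$\chi(\cL|_l)=\chi(-l'+l)-\chi(-l')$ give
\begin{equation}\label{eq:basic}
h^1(Z,\cL)=\chi(-l')-\chi(-l'+l)+h^1(Z-l,\cL(-l))
+\dim\frac{H^0(Z,\cL)}{H^0(Z-l,\cL(-l))}.
\end{equation}
A maximal $l$ for which the last term is zero will be called a {\it fixed part}
of $\cL$. It exists for $Z=\tX$ as well, because $H^0(\tX,\cL)\neq0$. If $l$ is a
fixed part, then either $l=Z$ or, by maximality, $\cL(-l)|_{Z-l}$ has no fixed
components.

\subsection{The generic analytic structure}\label{ss:generic}
We recall the definition from \cite[\S3.7]{NNII}. One fixes a cycle $\tZ\gg0$; in
particular $\tZ\geq E$ and $h^1(\cO_{\tZ})=p_g$. Following Laufer \cite{La73},
one considers proper, locally trivial deformations of the complex space $\tZ$
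over manifolds (no subspace is required to stay fixed). Such a deformation
$\{\tZ_q\}_{q\in Q}$ is {\it complete} if every deformation of any fiber
$\tZ_q$ is locally induced from it by a holomorphic map to $(Q,q)$.

Each fiber embeds in a resolution with graph $\Gamma$, and so it carries natural
line bundles. They do not depend on the embedding. Indeed,
$\cO_{\tZ-E_v}(-E_v)$ is the ideal of $E_v$ in $\tZ$, and for $\tZ\gg0$ the
restriction $\pic(\tZ)\to\pic(\tZ-E_v)$ is an isomorphism of torsion free groups.

The resolution $\tX$ is {\it generic} if its subspace $\tZ$ is a fiber
$\tZ_{q_0}$ of a complete deformation, where $q_0$ lies outside the closed jump
loci of all the functions
\[
q\mapsto h^1(\cO_{Z_q}(l'))\qquad(0<Z\leq\tZ,\ \ l'\in L').
\]
Each of these functions is then constant in some neighbourhood of $q_0$. By
completeness we get the only property of a generic $\tX$ that we use:
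\begin{equation}\label{eq:G}
\parbox{0.82\textwidth}{\it for each $0<Z\leq\tZ$, each $l'\in L'$, and each
locally trivial deformation $\{\tZ_t\}$ of $\tZ$ over a disc, the number
$h^1(\cO_{Z_t}(l'))$ is constant for small $t$.}
\end{equation}
By Riemann--Roch the same holds for $h^0$.

\subsection{The Abel map}\label{ss:abel}
This subsection is needed only for Theorem B. For a cycle $Z>0$ let
$\pic^{l'}(Z)$ be the set of line bundles on $Z$ with degree $(l',E_v)$ on each
$E_v\subset|Z|$. It is an affine space over $H^1(\cO_Z)$, on which $h^0$ and
$h^1$ are upper semicontinuous. The effective Cartier divisors with these degrees
(the empty divisor is allowed) form a smooth, possibly empty, variety
$\eca^{l'}(Z)$. The Abel map $c^{l'}(D)=\cO_Z(D)$ is algebraic, and its image
consists of the bundles without fixed components. Its tangent map at $D$ is the
connecting map $H^0(\cO_D(D))\to H^1(\cO_Z)$ of
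$0\to\cO_Z\to\cO_Z(D)\to\cO_D(D)\to0$. Therefore
\begin{equation}\label{eq:coker}
{\rm coker}\,T_Dc^{l'}\simeq H^1(\cO_Z(D)).
\end{equation}
These facts hold for every analytic structure, see
\cite[Th. 3.1.10, Prop. 3.2.2, Lemma 5.2.1]{NNI}.

\section{A 1--parameter family obtained by rescaling}\label{s:family}

\subsection{The setup}\label{ss:charts}
Fix a cycle $Z>0$ and $\cL=\cO_{\tX}(l')$. Let $\sigma$ be a meromorphic section
of $\cL^{\otimes n}$ with divisor $nl'$. On each $E_v\subset|Z|$ choose a point
$p_v$ where $E$ is smooth. Around these points take small disjoint coordinate
bidiscs, with the coordinates scaled so that
\[
P_v=\{|x|<4,\ |y|<4\},\qquad E\cap P_v=\{x=0\},\qquad p_v=(0,0).
\]
Write $P=\bigcup_vP_v$. A unit on a bidisc has an $n$--th root, so $\cL|_{P_v}$
has a generator $e$ with $\sigma=x^{nl'_v}e^{\otimes n}$. For a local section
$ge$ of $\cL|_{P_v}$ put
\begin{equation}\label{eq:nabla}
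\nabla(ge):=(x\,\partial_xg-l'_v\,g)\,e .
\end{equation}
This operator preserves each subsheaf $x^k\cL$. Hence it acts on the sections of
$\cL|_Z$ over $Z\cap P$.

Finally, we cover $E$ by the two open sets
\[
A:=\tX\setminus\bigcup_v\{|x|\leq3,\ |y|\leq1\},\qquad
B:=\bigcup_v\{|x|<1,\ |y|<2\}.
\]
Their intersection $A\cap B=\bigcup_v\{|x|<1,\ 1<|y|<2\}$ is relatively compact
in $P\setminus\{y=0\}$.

\subsection{The deformation}\label{ss:def}
Let $f$ be any holomorphic function on $P\setminus\{y=0\}$. For $t$ in a small
disc $T\ni0$ the formula
\[
\Phi_t(x,y)=\big(x\exp(tf(x,y)),\ y\big)
\]
defines an open embedding $\Phi_t:A\cap B\to A$ with image in $\{|x|<2\}$. Glue
$B\times T$ to $A\times T$ by $(p,t)\mapsto(\Phi_t(p),t)$. The resulting manifold
is Hausdorff: when $p\in A\cap B$ tends to a point of $B\setminus A$, the points
$\Phi_t(p)$ accumulate only in $\tX\setminus A$. We obtain a family of surfaces
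$\tX_t$, where $\tX_0=A\cup B$ is a neighbourhood of $E$ in $\tX$.

The map $\Phi_t$ is the identity on $E$ and preserves the ideal $(x)$. Hence each
$\tX_t$ contains $E$, with the same self--intersection numbers by continuity. By
Grauert's criterion \cite{G62}, the germ $(\tX_t,E)$ is a resolution with graph
$\Gamma$. The cycles $Z_t$ and $\tZ_t$ of $\tX_t$ form proper, locally trivial
(hence flat) families over $T$.

We glue $\cL|_B$ to $\cL|_A$ over $\Phi_t$ by the rule
\begin{equation}\label{eq:glue}
\Phi_t^*(ge):=g(x\exp(tf),y)\cdot\exp(-t\,l'_vf)\,e .
\end{equation}
This defines a line bundle on the total space, with restrictions $\cL_t$. The
rule gives $\Phi_t^*(x^{nl'_v}e^{\otimes n})=x^{nl'_v}e^{\otimes n}$. So
$\sigma|_A$ and $\sigma|_B$ glue to a meromorphic section of $\cL_t^{\otimes n}$
with divisor $nl'$. In other words, {\it $\cL_t$ is the natural line bundle
$\cO_{\tX_t}(l')$ for every $t$.}

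\begin{lemma}\label{lem:key}
Assume that $\tX$ is generic and $Z\leq\tZ$. For any $s\in H^0(Z,\cL)$ and any
$f$ as above there are $a\in H^0(Z\cap A,\cL)$ and $b\in H^0(Z\cap B,\cL)$ such
that
\[
f\cdot\nabla s=b-a\quad\mbox{on }Z\cap A\cap B.
\]
\end{lemma}

\begin{proof}
By (\ref{eq:G}) the number $h^0(Z_t,\cL_t)$ is constant for small $t$. By (F3),
$s$ extends to the family. This means that there are sections
$a_t\in H^0(Z\cap A,\cL)$ and $b_t\in H^0(Z\cap B,\cL)$, holomorphic in $t$ and
equal to $s$ for $t=0$, such that $b_t=\Phi_t^*a_t$ on $Z\cap A\cap B$.
Differentiate this identity at $t=0$. By (\ref{eq:glue}) and (\ref{eq:nabla}) we
get $\dot b_0=\dot a_0+f\cdot\nabla s$.
\end{proof}

\section{The cohomology of natural line bundles}

\subsection{The proof of Theorem C}\label{ss:C}
Put $\cL=\cO_{\tX}(l')$. Let $s\in H^0(Z,\cL)$ be a section which does not vanish
identically on any $E_v\subset|Z|$.

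\smallskip
\noindent{\bf Case 1: $Z$ is a cycle $\leq\tZ$.}
Choose the bidiscs of \ref{ss:charts} so that $s$ has no zero on $E\cap P$. On
$P_v$ we have $\nabla s\equiv-l'_vs$ modulo $x$, and $l'_v\neq0$. Hence
$\nabla s$ generates $\cL|_Z$ over $Z\cap P$.

By (F1) the open sets $Z\setminus\{p_v\}_v$ and $Z\cap P$ are Stein. So any class
$\xi\in H^1(Z,\cL)$ is represented by a section over their intersection. This
section has the form $f\cdot\nabla s$, where on $P_v$ we have
$f=\sum_{i<z_v}f_{v,i}(y)x^i$ with $f_{v,i}$ holomorphic for $0<|y|<4$. We regard
$f$ as a function on $P\setminus\{y=0\}$. By Lemma \ref{lem:key} the cocycle
$f\cdot\nabla s$ is a coboundary for the finer cover $\{Z\cap A,\,Z\cap B\}$.
Thus $\xi=0$.

\smallskip
\noindent{\bf Case 2: $Z$ is arbitrary.}
Set $Z'=\min\{Z,\tZ\}$ and $\cK=\ker(\cL|_Z\to\cL|_{Z'})$. By Case 1,
$H^1(Z',\cL)=0$. The morphism $\cO_{\tX}\to\cL|_Z$ given by $s$ maps
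$\cO_{\tX}(-\tZ)$ into $\cK$, and it does so surjectively at a general point of
every $E_v$. Together with (F2) this shows that both maps in
\[
H^1(\cO_{\tX}(-\tZ))\longrightarrow H^1(\cK)\longrightarrow H^1(Z,\cL)
\]
are onto. Their composition factors through
$H^1(\cO_{\tX}(-\tZ))\to H^1(\cO_{\tX})$, which is zero because
$h^1(\cO_{\tZ})=p_g$. Hence $H^1(Z,\cL)=0$. \qed

\subsection{The topological formula}\label{ss:formula}
From now on $\tX$ is generic. The next statement contains Theorem A(b).

\begin{proposition}\label{prop}
If $Z\in L_{\geq0}$ and $(Z,l')$ is admissible, then for every
$\cL\in\pic^{l'}(Z)$
\[
h^1(\cO_Z(l'))=\chi(-l')-\min_{0\leq l\leq Z,\ l\in L}\chi(-l'+l)\leq h^1(Z,\cL).
\]
In particular, $\cO_Z(l')$ minimizes both $h^0$ and $h^1$ on $\pic^{l'}(Z)$.
\end{proposition}

\begin{proof}
By (\ref{eq:basic}), $h^1(Z,\cL)\geq\chi(-l')-\chi(-l'+l)$ for all $\cL$ and all
$0\leq l\leq Z$. Now take $\cL=\cO_Z(l')$, and let $l$ be a fixed part of it. If
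$E_v\subset|Z-l|$, then $0\leq l_v<z_v$, so $l'_v-l_v\neq0$. Therefore
$h^1(\cO_{Z-l}(l'-l))=0$, by Theorem C if $l<Z$ and trivially if $l=Z$. Thus for
this $l$ the last two terms of (\ref{eq:basic}) vanish, and the lower bound is
attained. Finally, $h^0-h^1$ is constant on $\pic^{l'}(Z)$.
\end{proof}

\subsection{The proof of Theorem B}
By semicontinuity $\cL_{gen}$ minimizes $h^0$ and $h^1$ on $\pic^{l'}(Z)$. By
Proposition \ref{prop} so does $\cO_Z(l')$. This proves (II). We turn to (I).

\smallskip
\noindent$(a)\Rightarrow(c)$ \ By Theorem C we have $H^1(\cO_Z(l'))=0$. Now use
(\ref{eq:coker}).

\smallskip
\noindent$(c)\Rightarrow(b)$ \ An algebraic map from a smooth variety to an affine
space is dominant if it is a submersion at one point.

\smallskip
\noindent$(b)\Rightarrow(a)$ \ For $E_v\subset|Z|$ the pair $(Z-E_v,l'-E_v)$ is
again admissible. Using Proposition \ref{prop}, the assumption $(b)$ and part
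(II), in this order, we get
\[
h^0(\cO_{Z-E_v}(l'-E_v))\leq h^0(Z-E_v,\cL_{gen}(-E_v))
<h^0(Z,\cL_{gen})=h^0(\cO_Z(l')).
\]
So $\cO_Z(l')$ has no fixed components. \qed

\section{Applications. The formulae of Theorem A}\label{s:appl}

\subsection{The structure sheaf of a cycle and the geometric genus}\label{ss:pg}
Let $|Z|$ be connected, and let $C$ be the reduced cycle with the same support.
Then $H^0(\cO_C)=\C$ and $H^1(\cO_C)=0$. Hence the sequence
$0\to\cO_{Z-C}(-C)\to\cO_Z\to\cO_C\to0$ and Proposition \ref{prop} give
\[
h^1(\cO_Z)=h^1(\cO_{Z-C}(-C))=1-\min_{C\leq l\leq Z}\chi(l).
\]
On the other hand, $h^1(\cO_Z)\geq h^1(\cO_l)\geq1-\chi(l)$ for every
$0<l\leq Z$. This proves (a). Taking $Z\gg0$ we get the first identity of (c).

For the second one note that $\min_L\chi=\min_{L_{\geq0}}\chi$. Indeed, write
$l=l_+-l_-$, where $l_\pm\geq0$ have no common component. If $l_-\neq0$, then
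$(l_-,E_v)<0$ for some $E_v\subset|l_-|$. Thus $(l,E_v)\geq1$ and
$\chi(l+E_v)\leq\chi(l)$. Repeating this step we arrive at $l_+$. Consequently
$\min_L\chi=\min\{0,1-p_g\}=\epsilon-p_g$, and (c) follows.

\begin{remark}
If one only wants to know that Wagreich's bound is attained, complete
deformations are not needed. Choose $\tZ$ with $h^1(\cO_{\tZ})=p_g$ for all
analytic types with graph $\Gamma$. Among these types choose one which minimizes
$\sum_{E\leq l\leq\tZ}h^1(\cO_{\tZ-l}(-l))$. By semicontinuity each summand is
constant, for small $t$, along the families of \ref{ss:def}. This is all that the
computation of $h^1(\cO_{\tZ})$ above requires.
\end{remark}

\subsection{Natural line bundles on $\tX$}\label{ss:mu}
Put $\mu(l'):=\chi(l')-h^1(\cO_{\tX}(-l'))$. For $Z=\tX$ the identity
(\ref{eq:basic}) reads
\begin{equation}\label{eq:mu}
\dim\frac{H^0(\cO_{\tX}(-l'))}{H^0(\cO_{\tX}(-l'-l))}=\mu(l'+l)-\mu(l')
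\qquad(l\in L_{\geq0}).
\end{equation}
Part (d) is equivalent to
\begin{equation}\label{eq:mum}
\mu(l')=m(l')\ \mbox{ if }-l'\notin L_{\geq0},\qquad
\mu(l')=m(l')-\epsilon\ \mbox{ if }-l'\in L_{\geq0}.
\end{equation}
By (\ref{eq:mu}), $\mu(l')\leq\mu(l'+l)\leq\chi(l'+l)$ for all $l\in L_{\geq0}$.
So $\mu(l')\leq m(l')$. Let $k'$ be the sum of $l'$ and a fixed part of
$\cO_{\tX}(-l')$. Then $\mu(l')=\mu(k')$, and $k'\in\cS'$ because
$\cO_{\tX}(-k')$ has no fixed components.

If $-l'\notin L_{\geq0}$, then $k'\neq0$, so all its coefficients are positive.
Theorem C gives $\mu(k')=\chi(k')\geq m(l')$, as required.

If $-l'\in L_{\geq0}$, then $H^0(\cO_{\tX}(-l'))=H^0(\cO_{\tX})$ by the normality
of $X$. Hence $\mu(l')=\mu(0)=-p_g=\min_L\chi-\epsilon$. Moreover
$\min_L\chi=m(l')$, since $L_{\geq0}\subset l'+L_{\geq0}\subset L$. This
proves (d).

\subsection{The Hilbert and Poincar\'e series}
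Let $h$ be the class of $l'$. The cycle $k'$ of \ref{ss:mu} is effective and has
class $h$, so $k'\geq r_h$. Thus $H^0(\cO_{\tX}(-l'))=H^0(\cO_{\tX}(-k'))$ is a
subspace of $H^0(\cO_{\tX}(-r_h))$. Its codimension is the coefficient $\fh(l')$
of the Hilbert series, cf. \cite[\S2]{N12}. By (\ref{eq:mu}),
\[
\fh(l')=\mu(l')-\mu(r_h).
\]
Now (e) follows from (\ref{eq:mum}). By the definition of the Poincar\'e series,
\[
\fp(l')=\sum_{I\subset\cV}(-1)^{|I|+1}\fh(l'+E_I)
=\sum_{I\subset\cV}(-1)^{|I|+1}\mu(l'+E_I).
\]
For $l'>0$ we may replace $\mu$ by $m$ here. For $l'=0$ we have $\fh(0)=0$ and
$\fh(E_I)=1$ if $I\neq\emptyset$, whence $\fp(0)=1$. If $(l',E_v)>0$ for some
$v$, then $\cO_{\tX}(-l'-E_I)$ has negative degree on $E_v$ whenever $v\notin I$.
Then the terms indexed by $I$ and $I\cup\{v\}$ cancel, and $\fp(l')=0$. This
proves (f).

\subsection{The analytic semigroup}
Both sets in (g) contain $0$ and lie in $\cS'$; for the second set take $l=E_v$.
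So let $l'\in\cS'\setminus\{0\}$. By (\ref{eq:mu}) and (\ref{eq:mum}),
$l'\in\cS'_{an}$ if and only if $m(l')<m(l'+E_v)$ for all $v$. This says that
$\min_{l\geq0}\chi(l'+l)<\min_{l>0}\chi(l'+l)$, that is,
$\chi(l')<\chi(l'+l)$ for all $l\in L_{>0}$. This proves (g).

\subsection{The maximal ideal cycle and the cohomological cycle}
Assume that $p_g>0$, so that $m(0)=\min_L\chi=1-p_g$.

The maximal ideal cycle $Z_{max}$ is the largest cycle on which the pullbacks of
all functions of the maximal ideal vanish. Thus a cycle $Z>0$ satisfies
$Z\leq Z_{max}$ if and only if $\fh(Z)=1$. By (e) this means $m(Z)=\min_L\chi$,
that is, $Z$ lies below some element of $\cM$. Hence $Z_{max}$ is the largest
element of $\cM$.

The cohomological cycle is characterized by the property that
$h^1(\cO_Z)=p_g$ if and only if $Z\geq Z_{coh}$ \cite[4.8]{Re97}. As $\Gamma$ is
a tree, there is a smallest cycle $\widehat{Z}\geq Z_{coh}$ with connected
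support. It is obtained by adding, with coefficient one, the curves on the paths
which join the components of $|Z_{coh}|$. If $Z\in\cM$, then
$h^0(\cO_Z)-h^1(\cO_Z)=1-p_g$. Since $h^0(\cO_Z)\geq1$ and $h^1(\cO_Z)\leq p_g$,
both inequalities are equalities. So $|Z|$ is connected and $Z\geq Z_{coh}$,
whence $Z\geq\widehat{Z}$. Conversely, (a) applied to $\widehat{Z}$ gives an
element of $\cM$ below $\widehat{Z}$. Hence $\widehat{Z}$ is the smallest element
of $\cM$. This proves (h), and completes the proof of Theorem A. \qed

\begin{example}\label{ex}
We show that connectedness cannot be omitted from (a) or (h). Start with the
graph of $x^2+y^3+z^7=0$, in which a $(-1)$--curve $E_0$ meets three curves
$E_1,E_2,E_3$ with self--intersections $-2,-3,-7$. Its lattice has the orthogonal
basis
\[
E_0,\quad E_0+E_1,\quad 2E_0+E_1+E_2,\quad F:=6E_0+3E_1+2E_2+E_3 .
\]
These cycles have square $-1$, and $\chi$ takes on them the values $1,1,1,0$. On
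their multiples $\chi$ has the form $k(k\pm1)/2$. So $\chi\geq0$ on this lattice.

Take two copies of this graph, with lattices $L_1,L_2$ and cycles $F_1,F_2$. Let
$\Gamma$ be obtained by joining the two $(-7)$--curves through a new
$(-3)$--curve $E_w$. The cycle $G=E_w+F_1+F_2$ is orthogonal to $L_1\oplus L_2$,
and $(G,G)=\chi(G)=-1$. Hence $L=L_1\oplus L_2\oplus\Z G$ is negative definite.
Since $\chi(kG)=k(k-3)/2$, we have $\min_L\chi=-1$. So a generic structure has
$p_g=2$.

The cycles $F_1$ and $F_2$ are disjoint and $h^1(\cO_{F_i})=1$. Thus
$Z=F_1+F_2$ has $h^1(\cO_Z)=2$, while $1-\min_{0<l\leq Z}\chi(l)=1$. Moreover,
$h^1(\cO_Z)=p_g$ implies $Z_{coh}\leq Z$. Therefore $\chi(Z_{coh})\geq0$, and
$Z_{coh}\notin\cM$.
\end{example}

\end{document}
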